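\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\La}{\Lambda}
\newcommand{\ind}{\mathbf 1}

\title[The SOS model above a wall: a short proof]{A short proof of the hard wall asymptotics for the $(2+1)$-dimensional SOS model at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caputo, Martinelli and Toninelli proved that the low temperature SOS surface is nonnegative on $[-L,L]^2$ with probability $\exp(-(2\tau_\beta(0)+o(1))L\log L)$, where $\tau_\beta(0)$ is the step free energy. We give a short proof of their theorem, for zero boundary conditions and in infinite volume. It needs no cluster expansion and no description of the level lines of the conditioned surface. The only theorems we quote are the Ahlswede--Daykin inequality and the spectral theorem for compact operators.
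\end{abstract}

\maketitle

\section{Introduction}

Given a finite set $\La\subset\bbZ^2$, let $\cB_\La$ be the set of unordered nearest neighbor bonds with at least one endpoint in $\La$. For $\phi:\bbZ^2\to\bbZ$, let $\Omega_\La^\phi$ be the set of functions $\eta:\bbZ^2\to\bbZ$ that agree with $\phi$ outside $\La$. The SOS model with boundary condition $\phi$ at inverse temperature $\beta$ is the probability measure on $\Omega^\phi_\La$ given by
\[
\bbP_\La^\phi(\eta)=\frac{e^{-\beta\cH_\La(\eta)}}{Z_\La^\phi},
\qquad
\cH_\La(\eta)=\sum_{xy\in\cB_\La}|\eta(x)-\eta(y)|.
\]
We write $\bbP_\La$ and $Z_\La$ when $\phi=0$, and set $\La_L=[-L,L]^2\cap\bbZ^2$. For large $\beta$ the measures $\bbP_{\La_L}$ converge to an infinite volume measure $\bbP$, under which most heights are zero; see \cite{BW} or Lemma \ref{lem:limit} below. We are interested in how unlikely it is that no height in $\La_L$ is negative. The answer involves the free energy of a single step.

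\begin{definition}\label{def:tau}
Let $\xi(x)=\ind_{\{x_2\ge0\}}$ for $x=(x_1,x_2)\in\bbZ^2$. The step free energy, or surface tension at zero tilt, is
\[
\tau_\beta(0)=-\lim_{L\to\infty}\frac1{2\beta L}\log\frac{Z^\xi_{\La_L}}{Z_{\La_L}}.
\]
\end{definition}

The existence of this limit is checked in Section \ref{sec:tension}. Our purpose is to give a simple proof of the following theorem of Caputo, Martinelli and Toninelli \cite{CMT}.

\begin{theorem}\label{th:main}
There is $\beta_0>0$ such that, for all $\beta\ge\beta_0$,
\begin{equation}\label{eq:main}
\lim_{L\to\infty}\frac1{L\log L}\log\bbP_{\La_L}\big(\eta(x)\ge0\text{ for all }x\in\La_L\big)=-2\tau_\beta(0),
\end{equation}
and \eqref{eq:main} also holds with $\bbP$ in place of $\bbP_{\La_L}$.
\end{theorem}

The proof works with $\beta_0=9$. By \eqref{eq:wall} below, the wall may be moved from $0$ to any other fixed height.

\smallskip

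The picture behind \eqref{eq:main} is explained in \cite{CMT}. To make room for downward spikes, the surface climbs to height about $\frac1{4\beta}\log L$ near the boundary of $\La_L$, and each unit of height costs a step of free energy $8\beta\tau_\beta(0)L$. The difficulty is that the steps interact, and a crude bound on their interaction is as large as the main term.

We never fix the position of the steps. Instead we compare partition functions directly with the ratio in Definition \ref{def:tau}, using two inequalities that hold at every temperature. The first, Lemma \ref{lem:mono}, says that pinning sites to a given profile can only decrease the weight of that profile relative to the flat one. For the lower bound we may therefore pin the surface to a pyramid everywhere except in small disjoint squares, each of which contains one step. The second, Lemma \ref{lem:steps}, says that lifting a set by $n$ costs at least $n$ times as much as lifting it by one. For the upper bound we apply it to an entire row, and a transfer matrix then carries the estimate from a row to the boundary of a square.

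\subsection{Discussion}
The proof in \cite{CMT} relies on a cluster expansion with sign constraints \cite{CLMST}, on the Dobrushin--Koteck\'y--Shlosman theory of open contours \cite{DKS}, and on the description in \cite{CLMST2} of the level lines of the surface above a wall. The extension to $|\nabla\phi|^p$ models in \cite{CMT2}, which is the only other proof we know of, follows the same route. None of these inputs is used here. On the other hand, we only treat the SOS model.

Our ingredients have clear precedents. Lemma \ref{lem:mono} is an inequality of Ginibre type \cite{Gin}. Its proof adapts to the SOS weight the sum and difference argument of Regev and Stephens-Davidowitz \cite{RSD} for lattice Gaussians. Inequalities of this kind are well known for height functions, see e.g.\ \cite{AHPS,EL,Lam}, and \cite[Section 7]{DL} uses monotonicity in the domain for a step boundary condition in a related model. Lemma \ref{lem:steps} takes the place of \cite[Theorem 4.1]{CMT}, which in turn is related to \cite[Appendix 1]{BEF}. It is close in spirit to the log-concavity of one-site marginals \cite[Lemma 8.2.4]{She}.

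The geometry of our lower bound, with well separated steps cut into short pieces and the wall handled by the FKG inequality, is that of \cite[Section 3]{CMT}. The spikes in Section \ref{sec:upper} are the entropic repulsion mechanism of \cite{BEF,CLMST}. The transfer matrix argument is modeled on perimeter bounds for Wilson loops in lattice gauge theory; see e.g.\ \cite{SY}. The contribution of this note is to show that these elementary tools suffice to identify the constant in \eqref{eq:main}.

\section{Pinning, surface tension, etc.}\label{sec:tools}
This section collects the general facts about the model that we need. Low temperature enters only in Section \ref{sec:lowT}.

\subsection{Notation and basic inequalities}
Intervals are intervals of integers. We set $\La_{K,M}=[-K,K]\times[-M,M]$. For $r\ge1$, the \emph{ring} $C_r=\La_r\setminus\La_{r-1}$ has $8r$ sites. We write $\eta_D$ for the restriction of $\eta$ to $D$, and $\tau$ for $\tau_\beta(0)$. All asymptotic notation is at fixed $\beta$. By the Markov property we mean that, for $D\subset\La$, the measure $\bbP_\La^\phi$ conditioned on $\eta_D=\phi_D$ is $\bbP^\phi_{\La\setminus D}$.

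Let $b(S)\le4|S|$ be the number of bonds between $S$ and $S^c$. The triangle inequality gives, for $S\subset\La$ and $h\in\bbZ$,
\begin{equation}\label{eq:shift}
\bbP_\La(\eta+h\ind_S)\ge e^{-\beta|h|b(S)}\,\bbP_\La(\eta).
\end{equation}
In particular, for $\La\supset\La_L$ and $h,h'\in\bbZ$,
\begin{equation}\label{eq:wall}
\bbP_\La(\eta_{\La_L}\ge h)\ge e^{-4\beta|h-h'|(2L+1)}\,\bbP_\La(\eta_{\La_L}\ge h').
\end{equation}

Let $w\ge0$ be a function on a distributive lattice such that $w(\eta)w(\zeta)\le w(\eta\vee\zeta)w(\eta\wedge\zeta)$ for all $\eta,\zeta$. The Ahlswede--Daykin inequality \cite{AD} states that, for finite subsets $A,B$ of the lattice,
\begin{equation}\label{eq:AD}
w(A)\,w(B)\le w(A\vee B)\,w(A\wedge B).
\end{equation}
Here $w(A)=\sum_{\eta\in A}w(\eta)$, $A\vee B=\{\eta\vee\zeta:\eta\in A,\zeta\in B\}$, and $A\wedge B$ is defined likewise. By exhaustion \eqref{eq:AD} extends to countable sets. We use it for height functions, with pointwise maximum and minimum and $w=e^{-\beta\cH_\La}$. The hypothesis holds because
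\[
|a\vee a'-c\vee c'|+|a\wedge a'-c\wedge c'|\le|a-c|+|a'-c'|.
\]
For increasing events $A,B\subset\Omega^0_\La$, \eqref{eq:AD} gives the FKG inequality $\bbP_\La(A\cap B)\ge\bbP_\La(A)\bbP_\La(B)$.

\subsection{Pinning}
For $\phi:\bbZ^2\to\bbZ$ define
\begin{equation}\label{eq:R}
R_\La(\phi)=e^{\beta\cH_\La(\phi)}\,\frac{Z_\La^\phi}{Z_\La}=\frac{\bbP_\La(\eta=0)}{\bbP^\phi_\La(\eta=\phi)},\qquad R_\emptyset(\phi)=1.
\end{equation}
This ratio compares the fluctuations around $\phi$ with those around the flat surface. It depends only on the values of $\phi$ on $\La$ and its neighbors. It does not change if we add a constant to $\phi$, or apply the same lattice symmetry to $\La$ and $\phi$. Moreover, $R_{\La\cup\La'}=R_\La R_{\La'}$ when $\La$ and $\La'$ are at distance larger than one.

Suppose that $D\subset\La$ and that $\phi$ vanishes outside $\La$. Applying the Markov property to the numerator and the denominator of $\bbP_\La(\eta=\phi)/\bbP_\La(\eta=0)=e^{-\beta\cH_\La(\phi)}$, we get
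\begin{equation}\label{eq:marg}
\frac{\bbP_\La(\eta_D=\phi_D)}{\bbP_\La(\eta_D=0)}=e^{-\beta\cH_\La(\phi)}\,R_{\La\setminus D}(\phi).
\end{equation}

\begin{lemma}\label{lem:mono}
For all $\beta>0$ and all $\phi$, if $\La'\subset\La$ then $R_{\La'}(\phi)\le R_\La(\phi)$.
\end{lemma}

\begin{proof}
We may assume that $\La'=\La\setminus\{x\}$ with $x\in\La$ and, after adding a constant, that $\phi(x)=0$. By \eqref{eq:R} and the Markov property, the claim becomes
\begin{equation}\label{eq:pin}
\bbP_\La^\phi(\eta(x)=0)\le\bbP_\La(\eta(x)=0).
\end{equation}
Give each pair $(\eta,\zeta)\in\Omega^\phi_\La\times\Omega^0_\La$ the weight $e^{-\beta\cH_\La(\eta)-\beta\cH_\La(\zeta)}$. After multiplication by $Z^\phi_\La Z_\La$, the left side of \eqref{eq:pin} is the total weight of $\{\eta(x)=0\}$ and the right side is that of $\{\zeta(x)=0\}$.

The change of variables $s=\eta+\zeta$, $t=\eta-\zeta$ is a bijection onto the pairs $(s,t)\in\Omega^\phi_\La\times\Omega^\phi_\La$ with $s\equiv t \pmod 2$ at every site. The two events become $\{s(x)=-t(x)\}$ and $\{s(x)=t(x)\}$ respectively. Let $\theta_e$, $e\in\cB_\La$, be independent exponential variables of rate $\beta$, with expectation $\mathbf E$. Writing $\nabla_e$ for the increment along $e$, consider the random finite set
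\[
G=\{s\in\Omega^\phi_\La:\ |\nabla_es|\le\theta_e\text{ for all }e\in\cB_\La\}.
\]
Since $|a|+|c|=\max(|a+c|,|a-c|)$, the weight of a pair equals
\[
\prod_{e\in\cB_\La}\exp\big(-\beta\max(|\nabla_es|,|\nabla_et|)\big)=\mathbf E\big[\ind_G(s)\ind_G(t)\big].
\]
For $p\in\{0,1\}^\La$ and $k\in\bbZ$, let $\nu_{p,k}$ be the number of $s\in G$ with $s_\La\equiv p\pmod2$ and $s(x)=k$. Then \eqref{eq:pin} reads
\[
\mathbf E\sum_{p,k}\nu_{p,k}\,\nu_{p,-k}\le\mathbf E\sum_{p,k}\nu_{p,k}^2,
\]
which holds by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Surface tension}\label{sec:tension}
Put $a_\ell=\log R_{\La_\ell}(\xi)$. Then $a_\ell=O(\ell)$, since changing the boundary condition from $0$ to $\xi$ changes each energy by $O(\ell)$. The square $\La_L$ contains $\lfloor\frac{L+1}{\ell+1}\rfloor$ horizontal translates of $\La_\ell$ at mutual distance at least two, so Lemma \ref{lem:mono} gives $a_L\ge\lfloor\frac{L+1}{\ell+1}\rfloor a_\ell$. Hence $a_L/(L+1)$ converges to its supremum, which is finite. As $\cH_{\La_\ell}(\xi)=2\ell+1$, the limit in Definition \ref{def:tau} exists, and
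\begin{equation}\label{eq:Rtau}
\log R_{\La_\ell}(\xi)=2\beta\ell\,(1-\tau+o(1)),\qquad\ell\to\infty.
\end{equation}

\subsection{Low temperature estimates}\label{sec:lowT}
From now on $\beta\ge\beta_0:=9$. The next bound is known, see \cite[Proposition 3.9]{CLMST}. We include a proof by a Peierls argument.

\begin{lemma}\label{lem:tail}
For all $L$, all $x\in\La_L$ and all integers $n\ge0$,
\[
\bbP_{\La_L}(\eta(x)\le-n)=\bbP_{\La_L}(\eta(x)\ge n)\le2e^{-4\beta n}.
\]
\end{lemma}

\begin{proof}
Fix a neighbor $y$ of $x$ and let $F_n=\{\eta(x)\ge n,\ \eta(y)\ge n\}$. For $n\ge1$ and $\eta\in F_n$, let $S\subset\La_L$ be the connected component of $\{\eta\ge n\}$ containing $x$, together with all finite components of its complement. On each bond leaving $S$ the height is at least $n$ at the inner end and less than $n$ at the outer end. Thus $\eta-\ind_S$ belongs to $F_{n-1}$, and its energy is that of $\eta$ minus $b(S)$. Both $S$ and $S^c$ are connected and $x,y\in S$, so the bonds leaving $S$ are dual to a simple circuit around $x$ of length $b(S)\ge6$. There are at most $k3^k$ such circuits of length $k$. Therefore
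\[
\bbP_{\La_L}(F_n)\le\bbP_{\La_L}(F_{n-1})\sum_{k\ge6}k3^ke^{-\beta k}\le e^{-5\beta}\,\bbP_{\La_L}(F_{n-1}),
\]
and so $\bbP_{\La_L}(F_n)\le e^{-5\beta n}$.

Now let $p_n=\bbP_{\La_L}(\eta(x)\ge n)$. If $\eta(x)\ge n$ and all four neighbors of $x$ are lower than $n$, then decreasing $\eta(x)$ by one decreases the energy by four. Hence $p_n\le e^{-4\beta}p_{n-1}+4e^{-5\beta n}$, and $e^{4\beta n}p_n\le1+4\sum_{j\ge1}e^{-\beta j}\le2$.
\end{proof}

\begin{lemma}\label{lem:limit}
For all finite $D\subset\La$ one has $\bbP_\La(\eta_D=0)\ge2^{-|D|}$. As $\La\uparrow\bbZ^2$ through arbitrary finite sets, the law of $\eta_D$ under $\bbP_\La$ converges in total variation, to a limit that does not depend on the choice of these sets. In particular, $\bbP$ exists and is invariant under translations and rotations of $\bbZ^2$.
\end{lemma}

\begin{proof}
Let $\phi$ vanish outside $D$. By Lemma \ref{lem:mono}, the ratio \eqref{eq:marg} is nondecreasing in $\La\supset D$. So is its sum over all such $\phi$, which equals $1/\bbP_\La(\eta_D=0)$. Taking $D=\{x\}$ and $\La_L\supset\La$, we get from Lemma \ref{lem:tail}
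\[
\bbP_\La(\eta(x)=0)\ge\bbP_{\La_L}(\eta(x)=0)\ge1-4e^{-4\beta}\ge\tfrac12.
\]
Pinning the sites of $D$ one at a time gives the first claim. Thus the ratios \eqref{eq:marg} increase with $\La$ and have sum at most $2^{|D|}$. They therefore converge in $\ell^1(\bbZ^D)$ to their supremum over $\La$, and normalizing gives the second claim.
\end{proof}

By Lemma \ref{lem:limit} with $D=C_{L+1}$ and the Markov property,
\[
\bbP(\eta_{\La_L}\ge0)\ge2^{-8(L+1)}\,\bbP_{\La_L}(\eta_{\La_L}\ge0).
\]
To prove Theorem \ref{th:main} it is thus enough to establish the lower bound for $\bbP_{\La_L}$ and the upper bound for $\bbP$.

\section{Lower bound}\label{sec:lower}
Let $L$ be large, and set
\[
N=\Big\lceil\frac{\log L}{4\beta}\Big\rceil,\qquad d=2N+2,\qquad r=L-(N+1)d.
\]
The main step is to lift the ring $C_r$ to height $N$.

\begin{proposition}\label{prop:lift}
$\bbP_{\La_L}(\eta_{C_r}=N)\ge\exp\big(-8\beta NL(\tau+o(1))\big)$.
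\end{proposition}

\begin{proof}
Consider the pyramid $\phi=\sum_{i=1}^N\ind_{\La_{L-id}}$. It vanishes outside $\La_L$, equals $N$ on $C_r$, and has energy $\cH_{\La_L}(\phi)\le8NL$. By \eqref{eq:marg} and Lemma \ref{lem:limit},
\begin{equation}\label{eq:lift}
\bbP_{\La_L}(\eta_{C_r}=N)\ge2^{-8L}e^{-8\beta NL}\,R_{\La_L\setminus C_r}(\phi).
\end{equation}
Let $k=\lfloor r/d\rfloor-1$. Along the steps on the bottom side of the pyramid, place the squares $c_{ij}+\La_N$ with centers
\[
c_{ij}=(jd,\,-L+id),\qquad1\le i\le N,\quad|j|\le k.
\]
Every $x\in c_{ij}+\La_{N+1}$ satisfies $|x_1|<r<-x_2\le L$ and $\phi(x)=i-1+\xi(x-c_{ij})$. Hence $R_{c_{ij}+\La_N}(\phi)=R_{\La_N}(\xi)$. Since $\phi$ is invariant under rotations by $\pi/2$ about the origin, the same holds for the rotated squares on the other three sides. Altogether we have $4N(2k+1)=(4+o(1))L$ squares in $\La_L\setminus C_r$, at mutual distance at least two. Lemma \ref{lem:mono}, applied to their union, and \eqref{eq:Rtau} give
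\[
\log R_{\La_L\setminus C_r}(\phi)\ge4N(2k+1)\log R_{\La_N}(\xi)=8\beta NL\,(1-\tau+o(1)).
\]
Inserting this in \eqref{eq:lift} proves the proposition.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{th:main}}
Let $n=\lceil\log\log L\rceil$. The FKG inequality and Lemma \ref{lem:tail} give
\[
\bbP_{\La_L}(\eta_{\La_L}\ge-n)\ge(1-2e^{-4\beta n})^{|\La_L\setminus\La_r|}\;\bbP_{\La_L}(\eta_{\La_r}\ge0).
\]
Given $\eta_{C_r}=N$, the field $\eta-N$ in $\La_{r-1}$ has law $\bbP_{\La_{r-1}}$. So, for the same reasons,
\[
\bbP_{\La_L}(\eta_{\La_r}\ge0)\ge(1-2e^{-4\beta N})^{|\La_{r-1}|}\;\bbP_{\La_L}(\eta_{C_r}=N).
\]
Both prefactors are $e^{-O(L)}$, because $|\La_L\setminus\La_r|=O(L(\log L)^2)$, $e^{-4\beta n}\le(\log L)^{-2}$ and $e^{-4\beta N}\le1/L$. Finally we move the wall from $-n$ to $0$ by \eqref{eq:wall}, and obtain
\[
\bbP_{\La_L}(\eta_{\La_L}\ge0)\ge e^{-O(L\log\log L)}\,\bbP_{\La_L}(\eta_{C_r}=N).
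\]
By Proposition \ref{prop:lift}, this is at least $\exp(-(2\tau+o(1))L\log L)$. \qed

\section{From one step to many}\label{sec:steps}
The following lemma is all that the upper bound requires about the interaction between steps.

\begin{lemma}\label{lem:steps}
For all finite $D\subset\La$ and all integers $n\ge0$,
\[
\bbP_\La(\eta_D\ge n)\le\left(\frac{\bbP_\La(\eta_D=1)}{\bbP_\La(\eta_D=0)}\right)^{n}.
\]
\end{lemma}

\begin{proof}
For $n\ge1$ apply \eqref{eq:AD} to
\[
A=\{\eta\in\Omega^0_\La:\eta_D\ge n\},\qquad B=\{\eta\in\Omega^1_\La:\eta_D=1\},
\]
where the superscript $1$ is the constant boundary condition. We have
\[
A\vee B\subset\{\eta\in\Omega_\La^1:\eta_D\ge n\},\qquad A\wedge B\subset\{\eta\in\Omega^0_\La:\eta_D=1\}.
\]
The map $\eta\mapsto\eta-1$ from $\Omega_\La^1$ to $\Omega_\La^0$ preserves the energy. Dividing by $Z_\La^2$, we therefore get
\[
\bbP_\La(\eta_D\ge n)\,\bbP_\La(\eta_D=0)\le\bbP_\La(\eta_D\ge n-1)\,\bbP_\La(\eta_D=1),
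\]
and the claim follows by induction.
\end{proof}

\begin{corollary}\label{cor:row}
Let $D_K=[-K,K]\times\{0\}$. For all $K\ge M\ge1$ and $n\ge0$,
\[
\bbP_{\La_{K,M}}(\eta_{D_K}\ge n)\le\big(Z^\xi_{\La_K}/Z_{\La_K}\big)^{2n}.
\]
\end{corollary}

\begin{proof}
The set $\La_{K,M}\setminus D_K$ consists of the rectangle $V=[-K,K]\times[-M,-1]$ and its mirror image. The function $\phi=\ind_{D_K}$ has energy $4K+4$, and it coincides with $\xi$ on $V$ and on all neighbors of $V$. Since $V\subset\La_K$, \eqref{eq:marg} and Lemma \ref{lem:mono} give
\[
\frac{\bbP_{\La_{K,M}}(\eta_{D_K}=1)}{\bbP_{\La_{K,M}}(\eta_{D_K}=0)}
=e^{-\beta(4K+4)}R_V(\xi)^2\le\big(e^{-\beta(2K+1)}R_{\La_K}(\xi)\big)^2.
\]
The right side equals $(Z^\xi_{\La_K}/Z_{\La_K})^2$. Now apply Lemma \ref{lem:steps}.
\end{proof}

\section{Upper bound}\label{sec:upper}
The counterpart of Proposition \ref{prop:lift} is the following estimate, which has no error term.

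\begin{proposition}\label{prop:ring}
For all integers $r,n\ge1$ one has $\bbP(\eta_{C_r}\ge n)\le e^{-8\beta\tau nr}$.
\end{proposition}

We postpone its proof and first show how it gives the upper bound.

\subsection{Proof of the upper bound in Theorem \ref{th:main}}
Let $L$ be large, and set
\[
m=\frac L{\log L},\qquad n=\Big\lfloor\frac{\log L-4\log\log L}{4\beta}\Big\rfloor,\qquad q=e^{-4\beta n}\ge\frac{(\log L)^4}L.
\]
Fix a finite $\La\supset\La_L$. Let $E=\{\eta_{\La_L}\ge0\}$, and let $X=X(\eta)$ be the set of $x\in\La_L$ with $\eta(x)<n$.

We first show that $X$ is small. For $\eta\in E$ and $S\subset X(\eta)$, the sites of $\La_L$ at which $\eta-n\ind_S$ is negative are exactly those of $S$. So the map $(\eta,S)\mapsto\eta-n\ind_S$ is injective, and \eqref{eq:shift} gives
\[
1\ge\sum_{\eta\in E}\ \sum_{S\subset X(\eta)}q^{|S|}\,\bbP_\La(\eta)=\sum_{\eta\in E}(1+q)^{|X(\eta)|}\,\bbP_\La(\eta).
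\]
Since $1+q\ge e^{q/2}$, it follows that
\begin{equation}\label{eq:many}
\bbP_\La(E,\ |X|\ge m^2)\le e^{-qm^2/2}\le e^{-L(\log L)^2/2}.
\end{equation}

Suppose now that $\eta\in E$ and $|X|<m^2$. There are at least $m$ integers $r$ with $L-m\le r\le L$, so for one of them the set $S=X\cap C_r$ has at most $m$ sites. The configuration $\eta+n\ind_S$ is at least $n$ on $C_r$. By \eqref{eq:shift}, its probability is at least $q^m\,\bbP_\La(\eta)\ge e^{-L}\,\bbP_\La(\eta)$. For each $r$ there are at most $2^{8L}$ choices of $S$, whence
\begin{equation}\label{eq:few}
\bbP_\La(E,\ |X|<m^2)\le2^{8L}e^L\sum_{L-m\le r\le L}\bbP_\La(\eta_{C_r}\ge n).
\end{equation}
Add \eqref{eq:many} and \eqref{eq:few}, let $\La\uparrow\bbZ^2$, and apply Proposition \ref{prop:ring}. Since $8\beta nr=(2+o(1))L\log L$ uniformly over the values of $r$ in the sum, we obtain
\[
\bbP(\eta_{\La_L}\ge0)\le\exp\big(-(2\tau+o(1))L\log L\big),
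\]
as required. \qed

\subsection{Proof of Proposition \ref{prop:ring}}
For a finite, possibly empty, set $I\subset\bbZ$ let $U_I=D_r\cup(\{-r,r\}\times I)$, where $D_r=[-r,r]\times\{0\}$. We shall prove that
\begin{equation}\label{eq:U}
\bbP(\eta_{U_I}\ge n)\le e^{-4\beta\tau nr}\;\bbP(\eta_{\{0\}\times I}\ge n).
\end{equation}
The proposition follows by using \eqref{eq:U} twice. With $I=\emptyset$ it gives $\bbP(\eta_{D_r}\ge n)\le e^{-4\beta\tau nr}$. With $I=[0,2r]$, the set $U_I$ is contained in a translate of $C_r$, and $\{0\}\times I$ is congruent to $D_r$. By the symmetries of $\bbP$,
\[
\bbP(\eta_{C_r}\ge n)\le e^{-4\beta\tau nr}\,\bbP(\eta_{D_r}\ge n)\le e^{-8\beta\tau nr}.
\]

To prove \eqref{eq:U}, fix $M\ge1$ with $I\subset[-M,M]$. We read a configuration in $\La_{K,M}$ as a sequence of $2K+1$ columns $\sigma\in\Sigma:=\bbZ^{[-M,M]}$. Let $W(\sigma)=\sum_{j=-M-1}^M|\sigma_{j+1}-\sigma_j|$, with $\sigma_{\pm(M+1)}=0$, be the energy of the vertical bonds of a column. Define
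\[
T(\sigma,\sigma')=\exp\Big(-\beta\Big[\tfrac12W(\sigma)+\sum_{|j|\le M}|\sigma_j-\sigma'_j|+\tfrac12W(\sigma')\Big]\Big),\qquad v(\sigma)=T(\sigma,0).
\]
Since $\sum_\sigma e^{-\beta W(\sigma)}<\infty$, the kernel $T$ is square summable. It thus defines a compact self-adjoint operator on $\ell^2(\Sigma)$, and $v\in\ell^2(\Sigma)$. Let $P$ be multiplication by $\ind_{\{\sigma_0\ge n\}}$ and put $\widehat T=PTP$. For $K\ge1$,
\begin{equation}\label{eq:TM}
Z_{\La_{K,M}}=\langle v,T^{2K}v\rangle,\qquad
\bbP_{\La_{K,M}}(\eta_{D_K}\ge n)=\frac{\langle v,\widehat T^{2K}v\rangle}{\langle v,T^{2K}v\rangle}.
\end{equation}

For each of the two operators $Y=T$ and $Y=\widehat T$ we have
\begin{equation}\label{eq:spec}
\lim_{K\to\infty}\|Y\|^{-2K}\langle v,Y^{2K}v\rangle\in(0,\infty).
\end{equation}
Indeed, by the spectral theorem $\|Y\|^2$ is an eigenvalue of $Y^2$, and the limit is the squared norm of the projection of $v$ onto its eigenspace. If $f\ne0$ lies in this eigenspace then so does $|f|$, because $Y$ has nonnegative entries and hence $\|Y|f|\|\ge\|Yf\|=\|Y\|\|f\|$. As $v$ is strictly positive, $\langle v,|f|\rangle>0$, so the projection is not zero.

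From \eqref{eq:TM}, \eqref{eq:spec}, Corollary \ref{cor:row} and Definition \ref{def:tau} we get a bound that does not depend on $M$:
\begin{equation}\label{eq:norm}
\frac{\|\widehat T\|}{\|T\|}=\lim_{K\to\infty}\bbP_{\La_{K,M}}(\eta_{D_K}\ge n)^{1/(2K)}\le e^{-2\beta\tau n}.
\end{equation}

Finally, let $Q$ be multiplication by $\ind_{\{\sigma_j\ge n\text{ for all }j\in I\}}$ and put $u=QT^Kv$. Splitting $\La_{K+r,M}$ at the columns $\pm r$, and $\La_{K,M}$ at the column $0$, we find
\begin{align*}
Z_{\La_{K+r,M}}\,\bbP_{\La_{K+r,M}}(\eta_{U_I}\ge n)&=\langle u,\widehat T^{2r}u\rangle\le\|\widehat T\|^{2r}\langle u,u\rangle\\
&=\|\widehat T\|^{2r}\,Z_{\La_{K,M}}\,\bbP_{\La_{K,M}}(\eta_{\{0\}\times I}\ge n).
\end{align*}
By \eqref{eq:TM}--\eqref{eq:norm},
\[
\lim_{K\to\infty}\|\widehat T\|^{2r}\frac{Z_{\La_{K,M}}}{Z_{\La_{K+r,M}}}=\bigg(\frac{\|\widehat T\|}{\|T\|}\bigg)^{2r}\le e^{-4\beta\tau nr}.
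\]
Letting $K\to\infty$ and then $M\to\infty$, we obtain \eqref{eq:U} from Lemma \ref{lem:limit}. This proves Proposition \ref{prop:ring}, and with it Theorem \ref{th:main}. \qed

\end{document}
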